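# Flat chains with prescribed tangent bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite measure $\mu$ on $\mathbb R^d$ determines, for every $k$, a bundle $V_k(\mu,x)$ of $k$-vectors, made of the orientations that flat chains and normal currents can have on $\mu$. For $k=1$ this is the decomposability bundle. The family $(V_k)_k$ is closed under contraction with covectors. We prove that, when the ambient dimension is large, there is no other constraint: every family of subspaces of $\Lambda_*(\mathbb R^n)$ closed under contraction occurs. One extra dimension, which is necessary, is enough if the annihilator of the family is generated by simple forms. Two are enough to prescribe an arbitrary subspace in one given degree. It follows that there is a normal $2$-current in $\mathbb R^5$ which is not a superposition of flat chains with simple orientation. It also follows that the sequences $(\dim V_k)_k$ of singular measures on $\mathbb R^d$ are exactly the face numbers of simplicial complexes on $d-1$ vertices.

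## 1. Introduction

In [MS, Theorem 2.1], Marchese and Schioppa extended Alberti's Lusin type theorem [Al] to every finite measure $\mu$. A bounded Borel vector field agrees, outside a set of measure $\varepsilon$, with the gradient of a uniformly small $C^1$ function, whose Lipschitz constant is of order $1/\varepsilon$. De Masi and Marchese [DM] removed the dependence on $\varepsilon$ for fields orthogonal to the decomposability bundle $V(\mu,x)$ of [AM1]. This bundle records the directions of the normal $1$-currents on $\mu$. For differential forms of degree $k$, the obstruction comes from $k$-dimensional currents, and it is much less understood. The present paper describes it.

We fix some notation. A $k$-current with finite mass is a measure $T=\sigma\lambda$, where $\lambda$ is a positive measure and $\sigma\in L^1(\lambda;\Lambda_k(\mathbb R^d))$. We use Euclidean norms on multivectors and forms, write $\mathbb M$ for the total variation, and set
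$$\mathbb F(T):=\sup\{T(\omega):\ \omega\in C_c^\infty(\mathbb R^d;\Lambda^k),\ |\omega|\le1,\ |d\omega|\le 1\}.$$
A *flat chain* is a current **with finite mass** which is an $\mathbb F$-limit of smooth, compactly supported $k$-vector fields. Normal currents and rectifiable currents are flat chains.

The contraction $\tau\llcorner\alpha$ is defined by $\langle\tau\llcorner\alpha,\gamma\rangle=\langle\tau,\alpha\wedge\gamma\rangle$. For $n\le d$ we regard $\mathbb R^n$ as a coordinate subspace of $\mathbb R^d$, and we extend forms on $\mathbb R^n$ by means of the orthogonal projection.

**Definition 1.1** (Tangent bundles, [AM2]). The *$k$-tangent bundle* of a finite measure $\mu$ is the Borel field of subspaces $V_k(\mu,x)\subset\Lambda_k(\mathbb R^d)$ such that $\sigma\mu$ is a flat chain if and only if $\sigma(x)\in V_k(\mu,x)$ for $\mu$-a.e. $x$. We write $V_*:=\bigoplus_kV_k$.

One has $V_1=V$, and two simple descriptions of $V_k$ suggest themselves. The first is $V_k=\Lambda_k(V_1)$. Since metric currents are tangent to the decomposability bundle [S1, ABM], this would imply the flat chain conjecture of Ambrosio and Kirchheim [AK]. That conjecture has just been disproved, for all $2\le k<d$, by Alberti, Bellettini, Marchese and Takáč [ABMT].

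The second is that $V_k$ is spanned by the tangent planes of the $k$-rectifiable sets into which $\mu$ can be decomposed. This is related to Morgan's problem on writing normal currents as superpositions of rectifiable ones [Mo]. It is correct in dimension one and in codimension one [Sm, AM2]. However, Schioppa [S2] constructed normal currents with simple orientation and purely $2$-unrectifiable support.

These examples do not say which bundles exist. For instance, they leave the possibility that $V_k$ is always spanned by simple vectors, or that $V_1$ and $V_2$ determine the higher bundles, as in the Frobenius theorem.

**Definition 1.2** (Prescribing tangent bundles). A graded subspace $W=\bigoplus_kW_k\subset\Lambda_*(\mathbb R^n)$ is *admissible* if $W_0=\mathbb R$ and $\tau\llcorner\gamma\in W$ for all $\tau\in W$ and all covectors $\gamma$. Equivalently, its annihilator $W^\perp$ is a proper graded ideal of $\Lambda^*(\mathbb R^n)$.

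We say that $W$ *can be prescribed in* $\mathbb R^d$ if there are a compact set $E\subset\mathbb R^d$ and a probability measure $\mu$ on $E$ such that:

- (i) $\tau\mu$ is a flat chain for every $k$ and every $\tau\in W_k$;
- (ii) every flat $k$-chain $\sigma\lambda$ in $\mathbb R^d$ satisfies $\sigma(x)\in W_k$ for $\lambda$-a.e. $x\in E$.

In particular $V_*(\mu,x)=W$ for $\mu$-a.e. $x$.

**Question 1.3.** Which $W$ can be prescribed, and in which dimension?

There are two constraints, recalled in Section 5. The space $V_*(\mu,x)$ is always admissible. Moreover, by the theorem of De Philippis and Rindler [DR], if $V_1(\mu,x)=\mathbb R^d$ then $V_*(\mu,x)=\Lambda_*(\mathbb R^d)$. So in general one needs $d\ge n+1$. Our main result is that admissibility is the only constraint when $d$ is large.

**Theorem 1.4.** *Let $W\subset\Lambda_*(\mathbb R^n)$ be admissible.*

- *(I) If the ideal $W^\perp$ is generated by simple forms, then $W$ can be prescribed in $\mathbb R^{n+1}$.*
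- *(II) Let $1\le k\le n$. If $W_j=\Lambda_j(\mathbb R^n)$ for $j<k$, $W_j=\{0\}$ for $j>k$, and $W_k$ is an arbitrary subspace of $\Lambda_k(\mathbb R^n)$, then $W$ can be prescribed in $\mathbb R^{n+2}$.*
- *(III) In every case, $W$ can be prescribed in $\mathbb R^d$ for some $d$ depending only on $n$.*

The next theorem collects three consequences.

**Theorem 1.5.**

- *(I) There are a normal $2$-current $T$ in $\mathbb R^5$ and a Borel set $E$ such that $\mathbf 1_ET\ne0$, while $\mathbf 1_ES=0$ for every flat $2$-chain $S$ with simple orientation. Hence $T$ is not of the form $\int S_t\,dt$, with $\int\mathbb M(S_t)\,dt<\infty$ and $S_t$ flat chains with simple orientation.*
- *(II) Let $d\ge2$. A sequence $(f_0,\dots,f_d)$ equals $(\dim V_k(\mu,x))_k$ on a set of positive measure, for some singular measure $\mu$ on $\mathbb R^d$, if and only if there is a simplicial complex $\Delta\subset2^{\{1,\dots,d-1\}}$ having exactly $f_k$ members of cardinality $k$ for each $k$.*
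- *(III) For every proper graded ideal $\mathcal I\subset\Lambda^*(\mathbb R^n)$ there is a probability measure $\mu$, on some $\mathbb R^d$, with the following property. A form $\alpha\in\Lambda^k(\mathbb R^n)$, $k\ge1$, belongs to $\mathcal I$ if and only if there is $C$ such that, for every $\varepsilon>0$, some $(k-1)$-form $\varphi$ of class $C^1_c$ satisfies*
$$\mu(\{d\varphi\ne\alpha\})<\varepsilon,\qquad\|\varphi\|_\infty\le\varepsilon,\qquad\|d\varphi\|_\infty\le C.$$

Here a simplicial complex is a nonempty family of sets which is closed under taking subsets.

**Remark 1.6.**

(i) For $1\le j<n$, Theorem 1.4(I) gives a measure on $\mathbb R^{n+1}$ with $V_k=\Lambda_k(\mathbb R^n)$ for $k\le j$ and $V_k=\{0\}$ for $k>j$. So there is no Frobenius theorem for tangent bundles, in any degree. The mere existence of measures with $V_k\ne\Lambda_k(V_1)$ follows from [ABMT], and we do not claim it as new. An example in $\mathbb R^3$ in the same spirit had been announced by A. Máthé. Our proofs do not use these results.

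(ii) For $n\le3$ all homogeneous forms are simple, so Question 1.3 is completely answered for $d\le4$. In these dimensions $V_k$ is spanned by simple vectors, and the dimension $5$ in Theorem 1.5(I) is the least possible for our phenomenon, a tangent bundle not spanned by simple vectors.

(iii) The dimension produced in Theorem 1.4(III) is very large. We do not know whether $d=n+1$ is always enough.

(iv) We obtain $\mu$ by a Baire category argument, as is done for Lipschitz functions in [MS, Section 5]. The analytic input is Ornstein's $L^1$ non-inequality. The failure of endpoint estimates of this kind was first brought to bear on flat chains by Takáč [Ta], for currents of infinite mass. Lemma 2.3 is a standard duality argument, of the type used in [MM].

### On the structure of the paper

In Section 2 we show that a measure can be perturbed so as to destroy the currents detected by one simple form, while keeping all the others. This gives Theorem 1.4(I). In Section 3 we show that auxiliary variables can be eliminated, and we deduce Theorem 1.4(II). In Section 4 we use auxiliary variables to reduce an arbitrary form to simple $2$-forms, which proves Theorem 1.4(III). Section 5 contains the necessary conditions, and Section 6 the proof of Theorem 1.5.

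## 2. Proof of Theorem 1.4(I)

### 2.1. Preliminary results

**Lemma 2.1.** *Let $T$ be a flat $k$-chain.*

- *(a) If $f$ is a bounded Borel function and $\gamma$ is a covector, then $fT$ and $T\llcorner\gamma$ are flat chains.*
- *(b) If $\varphi_j$ are $(k-1)$-forms of class $C^1_c$ with $\|\varphi_j\|_\infty\to0$ and $\sup_j\|d\varphi_j\|_\infty<\infty$, then $T(d\varphi_j)\to0$.*

**Proof.** Contraction with $\gamma$ and multiplication by $f\in C_c^\infty$ are $\mathbb F$-continuous. A general $f$ is a limit of smooth functions in $L^1(|T|)$, and $\mathbb F\le\mathbb M$. This proves (a). Statement (b) holds for smooth $T'$ by integration by parts. It extends to $T$ because $|(T-T')(d\varphi)|\le\mathbb F(T-T')\|d\varphi\|_\infty$. ∎

**Definition 2.2.** A form $\alpha\in\Lambda^k(\mathbb R^d)$, $k\ge1$, is *$\mu$-null* if $\langle\sigma,\alpha\rangle=0$ $\mu$-a.e. for every flat $k$-chain $\sigma\mu$.

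By Lemma 2.1(a), the $\mu$-null forms are the homogeneous elements of a graded ideal. Let $U_C(\alpha,\varepsilon)$ be the set of probability measures $\mu$ for which there is a $(k-1)$-form $\varphi\in C^1_c$ with
$$\|\varphi\|_\infty\le\varepsilon,\qquad\|d\varphi\|_\infty\le C,\qquad\int|d\varphi-\alpha|\,d\mu<\varepsilon.\tag{2.1}$$
This set is open for the narrow topology.

**Lemma 2.3** (Duality). *For a probability measure $\mu$ the following are equivalent:*

- *(a) $\alpha$ is $\mu$-null;*
- *(b) $\mu\in U_{|\alpha|}(\alpha,\varepsilon)$ for every $\varepsilon>0$;*
- *(c) there is $C$ such that $\mu\in U_C(\alpha,\varepsilon)$ for every $\varepsilon>0$.*

*If they hold, there is a Borel set $E_\alpha$ with $\mu(E_\alpha)=1$ such that every flat $k$-chain $\sigma\lambda$ satisfies $\langle\sigma,\alpha\rangle=0$ $\lambda$-a.e. on $E_\alpha$.*

**Proof.** Assume (c). Take $\varphi_j$ as in (2.1) with $\varepsilon=2^{-j}$, and let $E_\alpha$ be the set where $d\varphi_j\to\alpha$. Then $\mu(E_\alpha)=1$. For a flat chain $\sigma\lambda$ and a Borel set $A\subset E_\alpha$, Lemma 2.1 and dominated convergence give
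$$\int_A\langle\sigma,\alpha\rangle\,d\lambda=\lim_j\int_A\langle\sigma,d\varphi_j\rangle\,d\lambda=0.$$
This proves the last assertion, and also (a).

Since (b) implies (c), it remains to show that (a) implies (b). We may take $\alpha\neq0$. Suppose that (b) fails for some $\varepsilon$. Then $\alpha$ is not in the $L^1(\mu)$-closure of the symmetric convex set
$$\mathcal C:=\{d\varphi:\ \varphi\in C_c^\infty,\ \|\varphi\|_\infty\le\varepsilon,\ \|d\varphi\|_\infty\le|\alpha|\}.$$
So there is $T=\sigma\mu$, with $\sigma$ bounded, such that
$$c:=\sup_{d\varphi\in\mathcal C}T(d\varphi)<\int\langle\sigma,\alpha\rangle\,d\mu.$$
Extend the functional $(\varphi,d\varphi)\mapsto T(d\varphi)$ to $C_0\times C_0$ by the Hahn–Banach theorem. We get currents $R,S$ with
$$T(d\varphi)=R(\varphi)+S(d\varphi),\qquad\varepsilon\,\mathbb M(R)+|\alpha|\,\mathbb M(S)\le c.$$
The current $T-S$ has boundary $R$, so it is normal. Its absolutely continuous part $\sigma'\mu$ is its restriction to a Borel set, hence a flat chain. By (a), $\langle\sigma',\alpha\rangle=0$ $\mu$-a.e. Therefore
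$$c\ge|\alpha|\int|\sigma-\sigma'|\,d\mu\ge\int\langle\sigma,\alpha\rangle\,d\mu,$$
a contradiction. ∎

Let now $W\subset\Lambda_*(\mathbb R^d)$ be any graded subspace with $W_0=\mathbb R$. For probability measures $\mu,\nu$ we set
$$\|\mu-\nu\|_W:=\sup\{\mathbb F(\tau(\mu-\nu)):\ \tau\in W\text{ homogeneous},\ |\tau|\le1\}.$$
The choice $\tau=1$ gives the bounded Lipschitz distance, and $\mathbb F$ is lower semicontinuous under narrow convergence. Hence this metric is complete, and its topology is at least as strong as the narrow one.

Let $\mathcal D$ be the set of smooth probability densities with compact support, and let $X(W)$ be its closure in this metric. If $\mu\in X(W)$, then $\tau\mu$ is a flat chain for every homogeneous $\tau\in W$.

**Definition 2.4** (Removable forms). A form $\alpha$ of positive degree is *removable for $W$* if the measures $\mu$ for which $\alpha$ is $\mu$-null are dense in $X(W)$. We denote by $K(W)$ the span of the removable forms.

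**Lemma 2.5.**

- *(a) $K(W)$ is a graded ideal, and its homogeneous elements are removable. If $W$ is admissible and $K(W)$ contains the annihilator of $W$ in $\Lambda^*(\mathbb R^d)$, then $W$ can be prescribed in $\mathbb R^d$.*
- *(b) A form $\alpha$ is removable if and only if there is $C$ such that, for all $\rho\in\mathcal D$ and $\varepsilon>0$, some $\rho'\in\mathcal D\cap U_C(\alpha,\varepsilon)$ satisfies $\|\rho'-\rho\|_W<\varepsilon$. In this case $C=|\alpha|$ works.*
- *(c) If $A\in GL(d)$, then $K(A_*W)=(A^{-1})^*K(W)$.*
- *(d) Suppose that $\alpha$ is removable for $W^j$, $j\in\mathbb N$, and that every $\tau\in W$ is the limit of a sequence $\tau^j\in W^j$. Then $\alpha$ is removable for $W$. In particular $K(W')\subset K(W)$ when $W\subset W'$.*

**Proof.** (a) By Lemma 2.3, the measures for which $\alpha$ is null form the $G_\delta$ set $\bigcap_jU_{|\alpha|}(\alpha,1/j)$. By Baire's theorem, all removable forms are therefore $\mu$-null for the typical $\mu\in X(W)$: it is enough to consider a basis of $K(W)$ made of removable forms. The first assertion follows, because the $\mu$-null forms give an ideal.

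For the second, fix such a $\mu$. Choose a compact set $E$ of positive measure inside the intersection of the sets $E_\alpha$, with $\alpha$ ranging over a homogeneous basis of $K(W)$. The normalized restriction of $\mu$ to $E$ satisfies Definition 1.2.

(b) If $\alpha$ is removable, the open sets $U_{|\alpha|}(\alpha,\varepsilon)$ are dense in $X(W)$, and so are their intersections with $\mathcal D$. Conversely, the condition makes each $U_C(\alpha,1/j)$ dense in $X(W)$. We conclude by Baire's theorem and Lemma 2.3.

(c) Push-forward by $A$ preserves flat chains, and it is a bi-Lipschitz map of $X(W)$ onto $X(A_*W)$.

(d) For $\rho,\rho'\in\mathcal D$ and homogeneous $\tau,\tau^j$ of the same degree,
$$\mathbb F(\tau(\rho'-\rho))\le|\tau^j|\,\|\rho'-\rho\|_{W^j}+2|\tau-\tau^j|.$$
Apply this to a basis of $W$ with $j$ large, and use (b) for $W^j$. The constant $C=|\alpha|$ does not depend on $j$. ∎

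Our perturbations are rapid oscillations, for which we use the following estimate. Let $S$ be a smooth bounded multivector field, so that $\partial S=-\sum_i(\partial_iS)\llcorner dx^i$, and let $\rho\in C_c^\infty$. Since
$$\int\langle\rho\,(\partial S)(\lambda\,\cdot),\omega\rangle=\lambda^{-1}\int\langle S(\lambda\,\cdot),d(\rho\omega)\rangle,$$
we have
$$\mathbb F\big(\rho\,(\partial S)(\lambda\,\cdot)\big)\to0\quad\text{as }\lambda\to\infty.\tag{2.2}$$

Set $B:=(0,\frac14)+\mathbb Z$. We fix two smooth $1$-periodic functions $b,h$ on $\mathbb R$ such that
$$|b'|\le1,\qquad b'=1\text{ on }B,\qquad h\ge0,\qquad\operatorname{spt}h\subset B,\qquad\int_0^1h=1.$$
Let $\ell\ne0$ be a linear function, and let $\tau$ be a constant multivector with $\tau\llcorner d\ell=0$. Choose $v$ with $\ell(v)=1$ and a primitive $H$ of $h-1$. Then (2.2), applied to $S=-H(\ell)\,v\wedge\tau$, gives
$$\mathbb F\big(\tau\rho\,(h(\lambda\ell)-1)\big)\to0\quad\text{as }\lambda\to\infty.\tag{2.3}$$

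**Lemma 2.6.** *If $\ell\neq0$ is linear and $W\subset\Lambda_*(\ker\ell)$, then $d\ell$ is removable for $W$.*

**Proof.** Given $\rho\in\mathcal D$, take $\zeta\in C_c^\infty(\mathbb R^d;[0,1])$ equal to $1$ near $\operatorname{spt}\rho$. Let $\rho'$ be the normalization of $\rho\,h(\lambda\ell)$, and let $\varphi:=\lambda^{-1}\zeta\,b(\lambda\ell)$. Then $d\varphi=d\ell$ on $\operatorname{spt}\rho'$. For large $\lambda$ we conclude by (2.3) and Lemma 2.5(b). ∎

Finally, we need Ornstein's theorem [Or], in the version for systems of [KK, Theorem 1.3]. If $A_1,A_2$ are homogeneous differential operators of the same order with constant coefficients, then $\|A_2u\|_1\le c\|A_1u\|_1$ holds on $C^\infty_c$ only if $A_2=LA_1$ for a linear map $L$. The trace of a matrix is not a function of its trace-free part. Hence, for every $m\ge1$ and $\delta>0$, there is $u\in C_c^\infty(\mathbb R^m;\mathbb R^m)$ with
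$$\int\Big|\nabla u-\frac{\operatorname{div}u}{m}\,\mathrm{Id}\Big|<\delta\int\Big|\frac{\operatorname{div}u}{m}\Big|.\tag{2.4}$$
For $m=1$ the left-hand side vanishes, and the theorem is not needed.

### 2.2. Removing a simple form

For a homogeneous form $\alpha$ of positive degree on $\mathbb R^n$ we put
$$W_\alpha:=\{\tau\in\Lambda_*(\mathbb R^n):\ \tau\llcorner\alpha=0\}.$$
This is the annihilator of the ideal $(\alpha)\subset\Lambda^*(\mathbb R^n)$.

**Proposition 2.7.** *If $\alpha$ is a simple $k$-form on $\mathbb R^n$ and $d\ge n+1$, then $\alpha$ is removable for $W_\alpha$ in $\mathbb R^d$.*

The idea is to concentrate the measure on thin sheets, over and over, changing their slope by an amount of order $1/N$ at each stage. The changes have mean zero, so after $N$ stages the slope is only of order $N^{-1/2}$. By (2.4), the currents in $W_\alpha$ follow the sheets at a total cost $\delta$. On the other hand, each stage contributes $\alpha/N$ on average to the form $d\varphi$, and these contributions add up.

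**Proof.** For $k=1$ this is Lemma 2.6. Let $m:=k-1\ge1$. By Lemma 2.5(c) we may assume that
$$\alpha=dx\wedge dy,\qquad dx:=dx^1\wedge\dots\wedge dx^m,$$
where $x=(x^1,\dots,x^m)$ and $y$ are among the coordinates of $\mathbb R^n$. Let $z$ be the $(n+1)$-th coordinate of $\mathbb R^d$.

The space $W_\alpha$ has a basis $\mathcal B$ of monomials of two types:
$$\tau=e_J\wedge e'\quad(J\subset\{1,\dots,m\}),\qquad\quad\tau=e_J\wedge e_y\wedge e'\quad(J\subsetneq\{1,\dots,m\}).$$
Here $e'$ is a monomial in the remaining directions of $\mathbb R^n$. Put $\tau':=0$ for the first type and $\tau':=e_J\wedge e_z\wedge e'$ for the second. For $s\in\mathbb R$ let
$$\tau^s:=\tau+s\tau',\qquad\ell_s:=z-sy,\qquad\theta_s:=d\ell_s.$$
Then $\tau^s\llcorner\theta_s=0$. Fix $\delta\in(0,1)$.

**Step 1: Periodic data.** Rescale the map $u$ in (2.4) so that it is supported in $(0,1)^m$, and extend it periodically. Divide the unit cube into $L$ congruent small cubes $Q_1,\dots,Q_L$. Let $g$ be the periodic function whose value $g_l$ on $Q_l$ is the average of $\operatorname{div}u/m$ over $Q_l$. If the cubes are small enough, then after multiplying $u$ by a constant we have
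$$\langle g\rangle=0,\qquad\langle|g|\rangle=1,\qquad\langle|\nabla u-g\,\mathrm{Id}|\rangle<\delta,$$
where $\langle\cdot\rangle$ denotes the mean over the unit cube. Let $f:=\operatorname{sign}g-\langle\operatorname{sign}g\rangle$, with value $f_l$ on $Q_l$. Then
$$|f|\le2,\qquad\langle f\rangle=0,\qquad\langle fg\rangle=1.$$

We claim that, for $\tau\in\mathcal B$ and $0\le\rho\in C_c^\infty(\mathbb R^d)$,
$$\limsup_{\lambda\to\infty}\mathbb F\big(\rho\,g(\lambda x)\,\tau'\big)\le\delta\int\rho.\tag{2.5}$$
Only the second type needs a proof. Choose $i\in\{1,\dots,m\}\setminus J$ and set $S:=-u^i(x)\,e_i\wedge\tau'$. Then $\partial S$ is the sum of $\partial_iu^i\,\tau'$ and of distinct monomials with coefficients $\pm\partial_ju^i$, $j\in J$. So $|g\tau'-\partial S|\le|\nabla u-g\,\mathrm{Id}|$, and (2.5) follows from (2.2).

Put $A:=\langle g^2+(fg-1)^2\rangle$, and fix an integer $N\ge\max|g|$ such that
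$$\sqrt{A/N}+A/N<\delta.\tag{2.6}$$

**Step 2: One splitting.** *Let $G\subset\mathbb R^d$ be open, $0\le\rho\in C_c^\infty(G)$, $|s|\le1$ and $\kappa>0$. Put $s_l:=s+g_l/N$. Then there are disjoint open sets $G_1,\dots,G_L\subset G$, functions $0\le\rho_l\in C_c^\infty(G_l)$, and an $m$-form $\varphi\in C_c^\infty(G)$ such that:*

- *(a) $\big|\int\rho_l-L^{-1}\int\rho\big|<\kappa$ for every $l$;*
- *(b) $\mathbb F\big(\sum_l\rho_l\tau^{s_l}-\rho\,\tau^s\big)\le\frac\delta N\int\rho+\kappa$ for every $\tau\in\mathcal B$;*
- *(c) $\|\varphi\|_\infty\le\kappa$, $\|d\varphi\|_\infty\le8$, and $d\varphi=\frac{f_lg_l}N\,\alpha$ on $G_l$.*

Choose open cubes $Q_l'\Subset Q_l$ and cut-off functions $\chi_l\in C_c^\infty(Q'_l;[0,1])$ such that $\sum_l\int\chi_l$ is as close to $1$ as we need. Choose $\psi_l\in C_c^\infty(Q_l;[0,1])$ equal to $1$ on $Q_l'$. Extend all these functions periodically.

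Let $\tilde f$ be a mollification of $f$ which equals $f_l$ on $Q_l'$. It has mean zero, so $\tilde f\,dx=d\gamma$ for a smooth periodic $(m-1)$-form $\gamma$ in the variables $x$. Finally, let $\zeta\in C_c^\infty(G;[0,1])$ be equal to $1$ on an open set $G'\supset\operatorname{spt}\rho$.

For $\lambda,\lambda'>0$ we define
$$\rho_l:=\rho\,\chi_l(\lambda x)\,h(\lambda'\ell_{s_l}),\qquad G_l:=G'\cap\{\lambda x\in Q_l'+\mathbb Z^m\}\cap\{\lambda'\ell_{s_l}\in B\},$$
and $\varphi:=\zeta\varphi_0$, where
$$\varphi_0:=\frac1\lambda\,\gamma(\lambda x)\wedge\theta_s-\frac{(-1)^m}{\lambda'}\sum_lb(\lambda'\ell_{s_l})\,\psi_l(\lambda x)\,\tilde f(\lambda x)\,dx.$$
Here $\gamma(\lambda x)$ means that the coefficients of $\gamma$ are evaluated at $\lambda x$. We take $\lambda$ large, and then $\lambda'$ large.

Property (a) follows from the weak convergence of periodic functions to their means.

For (b), by (2.3) we may replace $\rho_l$ with $\rho\chi_l(\lambda x)$, at an error which vanishes as $\lambda'\to\infty$. The sum $\sum_l\rho\chi_l(\lambda x)\tau^{s_l}$ differs from
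$$\rho\,\tau^s+N^{-1}\rho\,g(\lambda x)\,\tau'$$
by a current of mass at most $3\int\rho\,(1-\sum_l\chi_l(\lambda x))$. For large $\lambda$ this is as small as we need, by the choice of the $\chi_l$. Now (b) follows from (2.5).

For (c), we have $\|\varphi_0\|_\infty=O(1/\lambda+1/\lambda')$. In differentiating the sum in $\varphi_0$, the derivatives in $x$ are cancelled by the factor $dx$. Therefore
$$d\varphi_0=\tilde f(\lambda x)\,dx\wedge\Big(\theta_s-\sum_l\psi_l(\lambda x)\,b'(\lambda'\ell_{s_l})\,\theta_{s_l}\Big).$$
The $\psi_l$ have disjoint supports and $|s_l|\le2$, so $|d\varphi_0|\le2(\sqrt2+\sqrt5)<8$. The term $d\zeta\wedge\varphi_0$ is arbitrarily small. On $G_l$ we get
$$d\varphi=f_l\,dx\wedge(\theta_s-\theta_{s_l})=\frac{f_lg_l}N\,dx\wedge dy.$$
This proves (c).

**Step 3: The iteration.** Let $\rho\in\mathcal D$ and $\kappa>0$. For a word $w=(l_1,\dots,l_j)$ in the letters $1,\dots,L$, put
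$$s_w:=\frac1N\sum_{i\le j}g_{l_i},\qquad t_w:=\frac1N\sum_{i\le j}f_{l_i}g_{l_i}.$$
We build a finite tree of words, starting from the empty word with $G_\emptyset:=\mathbb R^d$ and $\rho_\emptyset:=\rho$. A word $w$ of the tree is a *leaf* if it has length $N$, or $|s_w|>1$, or $|t_w|>2$. If $w$ is not a leaf, we apply Step 2 to $G_w,\rho_w,s_w,\kappa$. This gives a form $\varphi_w$, and the data $G_{wl},\rho_{wl}$ for the $L$ children of $w$. The tree does not depend on $\kappa$. Define
$$\rho':=\sum_{w\text{ leaf}}\rho_w,\qquad\varphi:=\sum_{w\text{ not a leaf}}\varphi_w.$$

The sets $G_w$ are nested along the branches of the tree, and disjoint otherwise. Given a point $p$, let $w$ be the longest word which is not a leaf and satisfies $p\in G_w$. By (c),
$$d\varphi(p)=t_w\alpha+d\varphi_w(p).$$
Hence
$$\|d\varphi\|_\infty\le10,\qquad d\varphi=t_w\alpha\ \text{ on }G_w\text{ for every leaf }w.\tag{2.7}$$

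**Step 4: Conclusion.** In this step $o(1)$ denotes a quantity which vanishes as $\kappa\to0$. We have $\|\varphi\|_\infty=o(1)$, and (a) gives $\int\rho_w=L^{-|w|}+o(1)$, where $|w|$ is the length of $w$.

The weights $L^{-|w|}$ of the leaves are the law of a word of independent uniform letters, stopped at the first leaf. Along such a word, $s_w$ and $t_w-|w|/N$ are martingales. So, at the stopping time,
$$\mathbb E\big[s_w^2+(t_w-|w|/N)^2\big]\le A/N.$$
The quantity in brackets is at least $1$ if $|w|<N$, so this event has probability at most $A/N$. By (2.6),
$$\mathbb E|s_w|<\delta,\qquad\mathbb E|t_w-1|<\delta.$$
The second inequality and (2.7) give
$$\int|d\varphi-\alpha|\,\rho'\le\delta+o(1).$$

Next, sum (b) over the words which are not leaves. The sum telescopes, and the words of each length $j<N$ have total weight at most $1$. So for $\tau\in\mathcal B$,
$$\mathbb F\Big(\sum_{w\text{ leaf}}\rho_w\tau^{s_w}-\rho\,\tau\Big)\le\delta+o(1).$$
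Moreover $\mathbb M\big(\sum_{w\text{ leaf}}\rho_w(\tau^{s_w}-\tau)\big)\le\mathbb E|s_w|+o(1)$. Therefore
$$\mathbb F(\tau(\rho'-\rho))\le2\delta+o(1).$$
Finally $\int\rho'=1+o(1)$, so normalizing $\rho'$ does not affect these estimates. Since $\delta$ is arbitrary, Lemma 2.5(b) applies with $C=10$. ∎

### 2.3. Proof of Theorem 1.4(I)

Let $W\subset\Lambda_*(\mathbb R^n)$ be admissible and $d\ge n$. The annihilator of $W$ in $\Lambda^*(\mathbb R^d)$ is generated by $W^\perp\subset\Lambda^*(\mathbb R^n)$ and by the last $d-n$ coordinate covectors. The latter are removable for $W$ by Lemma 2.6. So Lemma 2.5(a) gives the following criterion:

$$\begin{gathered}\text{if the ideal }W^\perp\subset\Lambda^*(\mathbb R^n)\text{ has generators which are removable for }W\text{ in }\mathbb R^d,\\ \text{then }W\text{ can be prescribed in }\mathbb R^d.\end{gathered}\tag{2.8}$$

If $\alpha\in W^\perp$ is homogeneous, then $W\subset W_\alpha$, because $W^\perp$ is an ideal. If $\alpha$ is also simple and $d\ge n+1$, then it is removable for $W$, by Proposition 2.7 and Lemma 2.5(d). This proves Theorem 1.4(I). ∎

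## 3. Proof of Theorem 1.4(II)

To reach forms which are not simple, we let the currents move in auxiliary directions, and then flatten these directions. Let $\pi:\mathbb R^d\to\mathbb R^n$ be the orthogonal projection.

**Lemma 3.1** (Elimination). *Let $\alpha$ be a form on $\mathbb R^n$ which is removable for $\widetilde W\subset\Lambda_*(\mathbb R^d)$. If $W\subset\pi_*\widetilde W$, then $\alpha$ is removable for $W$ in $\mathbb R^d$.*

**Proof.** Let $A_j:=\pi+j^{-1}(\mathrm{Id}-\pi)$. Then $(A_j^{-1})^*\alpha=\alpha$, so $\alpha$ is removable for $(A_j)_*\widetilde W$ by Lemma 2.5(c). Since $(A_j)_*\tilde\tau\to\pi_*\tilde\tau$ for every $\tilde\tau$, Lemma 2.5(d) applies. ∎

**Proof of Theorem 1.4(II).** Let $d=n+2$. For $k=1$ the ideal $W^\perp$ is generated by simple forms, and Section 2.3 applies, so assume $k\ge2$. The ideal $W^\perp$ is generated by the monomials of degree $k+1$, which are simple, and by the $k$-forms which annihilate $W_k$. By (2.8), it suffices to remove such a $k$-form $\alpha$.

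Take a simple $(k-1)$-form $\gamma_0$ on $\mathbb R^n$ whose coordinates are all nonzero; a generic one will do. Let $-\gamma_1,\dots,-\gamma_p$ be its monomial terms. Then all the $\gamma_j$ are simple, $\sum_{j=0}^p\gamma_j=0$, and $\gamma_1,\dots,\gamma_p$ is a basis of $\Lambda^{k-1}(\mathbb R^n)$. So we can write
$$\alpha=\sum_{j=0}^p\eta_j\wedge\gamma_j$$
with covectors $\eta_j$ on $\mathbb R^n$ and $\eta_0=0$. On $\mathbb R^{n+1}$ consider the simple forms
$$\alpha_j:=(\eta_j-dx^{n+1})\wedge\gamma_j,\qquad j=0,\dots,p.$$
Their sum is $\alpha$.

For $\tau\in W_k$ define $M(\tau)\in\Lambda_{k-1}(\mathbb R^n)$ by
$$\langle M(\tau),\gamma_j\rangle=\langle\tau,\eta_j\wedge\gamma_j\rangle,\qquad j=1,\dots,p,$$
and set $\tilde\tau:=\tau+e_{n+1}\wedge M(\tau)$. Then $\langle\tilde\tau,\alpha_j\rangle=0$ for $j\ge1$. The same holds for $j=0$, because $\sum_j\langle\tilde\tau,\alpha_j\rangle=\langle\tau,\alpha\rangle=0$.

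Let $\widetilde W\subset\Lambda_*(\mathbb R^{n+1})$ be spanned by the $\tilde\tau$ and by the spaces $\Lambda_j(\mathbb R^n)$, $j<k$. Then $\widetilde W\subset W_{\alpha_j}$ for every $j$. By Proposition 2.7 and Lemma 2.5(d), each $\alpha_j$ is removable for $\widetilde W$ in $\mathbb R^{n+2}$, and so is their sum $\alpha$. Since $\pi_*\widetilde W=W$, Lemma 3.1 concludes the proof. ∎

## 4. Proof of Theorem 1.4(III)

In the last proof we did not have to lift multivectors of degree larger than that of $\alpha$. To keep those too, we use more auxiliary variables. In this section $x^i,y^i,v^{ij},z^r_i,t^r$ denote covectors.

**Lemma 4.1** ($2$-forms). *For every $n$ there is $n'\ge n$ with the following property. For every $\alpha\in\Lambda^2(\mathbb R^n)$ there is an ideal $\mathcal J\subset\Lambda^*(\mathbb R^{n'})$, generated by simple $2$-forms, such that $\mathcal J\cap\Lambda^*(\mathbb R^n)=(\alpha)$.*

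**Proof.** Choose a basis of covectors on $\mathbb R^n$ in which $\alpha=\sum_{i=1}^rx^i\wedge y^i$. Introduce new covectors $v^{ij}=v^{ji}$ for $1\le i<j\le r$, so that $n'=n+n^2$ is enough. Let $\mathcal J$ be generated by
$$(x^i+x^j)\wedge v^{ij}\quad(i<j),\qquad\quad x^i\wedge\Big(y^i-\sum_{j\ne i}v^{ij}\Big)\quad(1\le i\le r).$$
The sum of these generators is $\alpha$. So $(\alpha)\subset\mathcal J$.

For a symmetric $r\times r$ matrix $S$, consider the subspace of $\mathbb R^{n'}$ defined by
$$y^i=\sum_jS_{ij}x^j,\qquad v^{ij}=S_{ij}(x^i+x^j).$$
On it, $y^i-\sum_{j\neq i}v^{ij}$ is a multiple of $x^i$. Hence all the generators restrict to zero on this subspace. Its projection to $\mathbb R^n$ is $P_S\times\mathbb R^{n-2r}$, where $P_S:=\{y=Sx\}\subset\mathbb R^{2r}$. So every $\beta\in\mathcal J\cap\Lambda^*(\mathbb R^n)$ restricts to zero on $P_S\times\mathbb R^{n-2r}$.

Expand $\beta$ in the last $n-2r$ covectors. Each coefficient is a form on $\mathbb R^{2r}$ which vanishes on all the $P_S$. By density, it vanishes on all the Lagrangian subspaces of $(\mathbb R^{2r},\alpha)$.

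It is classical that such a form is a multiple of $\alpha$. Indeed, the quotient $\Lambda^p/(\alpha\wedge\Lambda^{p-2})$ is zero for $p>r$, and is an irreducible representation of the symplectic group for $p\le r$ (see [FH, §17.2]). The forms vanishing on all Lagrangians give an invariant subspace of it, which does not contain $x^1\wedge\dots\wedge x^p$. ∎

**Lemma 4.2** (Lowering the degree). *For every $n$ there is $n'\ge n$ with the following property. For every $k\ge3$ and every $\alpha\in\Lambda^k(\mathbb R^n)$ there is an ideal $\mathcal J\subset\Lambda^*(\mathbb R^{n'})$, generated by forms of degrees $2$ and $k-1$, such that $\mathcal J\cap\Lambda^*(\mathbb R^n)=(\alpha)$.*

**Proof.** Write $\alpha=\sum_i\omega_i\wedge\beta_i$, where $\omega_i$ runs over the monomials of degree $2$ on $\mathbb R^n$. Introduce new covectors $t^r$ and $z_i^r$, for $r=1,\dots,n$. Let $\mathcal J$ be generated by
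$$G_i:=\omega_i-\sum_rz_i^r\wedge t^r,\qquad H^r:=\sum_iz_i^r\wedge\beta_i.$$
These forms have degrees $2$ and $k-1$ respectively, and
$$\alpha=\sum_iG_i\wedge\beta_i-\sum_rt^r\wedge H^r\in\mathcal J.$$
For the opposite inclusion we construct a linear map which is the identity on $\Lambda^*(\mathbb R^n)$ and sends $\mathcal J$ into $(\alpha)$.

Let $\mathcal E$ be the exterior algebra on $s^1,\dots,s^n,t^1,\dots,t^n$, where the $s^r$ are further new symbols, and let $q:=\sum_rs^r\wedge t^r$. Define a linear functional $e$ on $\mathcal E$ by
$$e\Big(\bigwedge_{r\in I}(s^r\wedge t^r)\Big):=\frac{(n-|I|)!}{n!}\qquad\text{for }I\subset\{1,\dots,n\},$$
and by $e=0$ on the monomials which are not of this paired type. Then $e(1)=1$, and
$$e(q\wedge c)=e(c)\quad\text{for every monomial }c\text{ other than the one of top degree}.\tag{4.1}$$
Indeed, if $c$ is paired with $|I|=j<n$, then $q\wedge c$ is a sum of $n-j$ paired monomials with $j+1$ pairs. If $c$ is not paired, both sides vanish.

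Let $\mathcal E'$ be the exterior algebra generated by the covectors of $\mathbb R^n$ and by the $s^r,t^r$. Define $R:\mathcal E'\to\Lambda^*(\mathbb R^n)$ by $R(\beta\wedge c):=e(c)\,\beta$, for $\beta\in\Lambda^*(\mathbb R^n)$ and $c\in\mathcal E$.

Let $\Phi:\Lambda^*(\mathbb R^{n'})\to\mathcal E'$ be the algebra homomorphism which fixes the covectors of $\mathbb R^n$ and the $t^r$, and sends $z_i^r$ to $\omega_i\wedge s^r$. It exists because these images have odd degree, and so they anticommute. We have
$$\Phi(G_i)=\omega_i\wedge(1-q),\qquad\Phi(H^r)=\pm\,\alpha\wedge s^r.$$

Let $P$ be a monomial of $\Lambda^*(\mathbb R^{n'})$ with $\Phi(P)\ne0$. Then $\Phi(P)=\beta\wedge c$, where $\beta\in\Lambda^*(\mathbb R^n)$ and $c$ is a monomial of $\mathcal E$. If $c$ has $j$ factors $s^r$, then $2j\le\deg\beta\le n$. So $c$ is not of top degree, and (4.1) gives
$$R\Phi(G_i\wedge P)=e\big((1-q)\wedge c\big)\,\omega_i\wedge\beta=0.$$
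Moreover $R\Phi(H^r\wedge P)\in(\alpha)$. Thus $R\Phi(\mathcal J)\subset(\alpha)$, and $R\Phi$ is the identity on $\Lambda^*(\mathbb R^n)$. ∎

**Proof of Theorem 1.4(III).** We show by induction on $k$ that for every $n$ there is $d(n,k)$ with this property: every $\alpha\in\Lambda^k(\mathbb R^n)$ is removable for $W_\alpha$ in $\mathbb R^d$, whenever $d\ge d(n,k)$.

The case $k=1$ is Lemma 2.6. For $k\ge2$, let $\mathcal J\subset\Lambda^*(\mathbb R^{n'})$ be given by Lemma 4.1 or by Lemma 4.2. Let $\widetilde W:=\mathcal J^\perp\subset\Lambda_*(\mathbb R^{n'})$.

Each generator $\beta$ of $\mathcal J$ is removable for $W_\beta\subset\Lambda_*(\mathbb R^{n'})$, as soon as $d$ exceeds a number depending only on $n'$ and $k$. For $k=2$ this is Proposition 2.7, and for $k\ge3$ it is the inductive hypothesis. Since $\widetilde W\subset W_\beta$, the ideal $K(\widetilde W)$ contains $\mathcal J$, and in particular it contains $\alpha$. By linear algebra,
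$$\pi_*\widetilde W=\big(\mathcal J\cap\Lambda^*(\mathbb R^n)\big)^\perp=W_\alpha.$$
Lemma 3.1 completes the induction.

Now let $W\subset\Lambda_*(\mathbb R^n)$ be admissible, and let $d:=\max_{k\le n}d(n,k)$. Every homogeneous $\alpha\in W^\perp$ is removable for $W_\alpha$, and hence for $W\subset W_\alpha$. We conclude by (2.8). ∎

## 5. Optimality of the class of admissible families

The following facts are known, and we include the short argument. We use [AM2, Theorem 1.1], by which every flat chain of dimension $1\le k<d$ is the restriction of a normal current to a Borel set.

**Proposition 5.1.** *Let $\mu$ be a finite measure on $\mathbb R^d$, $d\ge2$.*

- *(a) For $\mu$-a.e. $x$, the space $V_*(\mu,x)$ is admissible and is contained in $\Lambda_*(V_1(\mu,x))$.*
- *(b) $V_*(\mu,x)=\Lambda_*(\mathbb R^d)$ almost everywhere with respect to the absolutely continuous part of $\mu$. Almost everywhere with respect to the singular part, $V_1(\mu,x)\ne\mathbb R^d$.*

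**Proof.** Every finite measure is a flat $0$-chain. Closure under contraction follows from Lemma 2.1(a), applied to countably many sections spanning the bundle. The span of a $k$-vector is generated by its contractions with $(k-1)$-forms, and these lie in $V_1$. This proves (a).

Every $L^1$ multivector field is a flat chain, which gives the first part of (b). Let $A$ be the set where $V_1(\mu,x)=\mathbb R^d$. The currents $e_i\mathbf 1_A\mu$, $i=1,\dots,d$, are flat chains, so they are restrictions of normal currents. By [DR, Corollary 1.12], if a measure is absolutely continuous with respect to $d$ normal $1$-currents whose orientations span $\mathbb R^d$ almost everywhere, then it is absolutely continuous with respect to the Lebesgue measure. Hence $\mathbf 1_A\mu$ is absolutely continuous. ∎

So admissibility is necessary in Theorem 1.4. Moreover, if $W_1=\mathbb R^n$ and $W\ne\Lambda_*(\mathbb R^n)$, then $W$ cannot be prescribed in $\mathbb R^n$. The dimension in Theorem 1.4(I) is therefore sharp.

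## 6. Proof of Theorem 1.5

**(I)** Let $\tau:=e_1\wedge e_2+e_3\wedge e_4$, and let $W:=\mathbb R\oplus\mathbb R^4\oplus\mathbb R\tau\subset\Lambda_*(\mathbb R^4)$. Write $e^i$ for the dual basis. The ideal $W^\perp$ is generated by the monomials of degree $3$ and by the simple forms
$$e^1\wedge e^3,\quad e^1\wedge e^4,\quad e^2\wedge e^3,\quad e^2\wedge e^4,\quad(e^1+e^3)\wedge(e^2-e^4).$$
By Theorem 1.4(I), $W$ can be prescribed in $\mathbb R^5$, by a measure $\mu$ on a compact set $E_0$.

The flat chain $\tau\mu$ equals $\mathbf 1_ET$ for a normal current $T$ and a Borel set $E$, which we may take inside $E_0$. On $E$, the orientation of any flat $2$-chain is a multiple of $\tau$, and $\tau$ is not simple. So $\mathbf 1_ES=0$ whenever $S$ is a flat chain with simple orientation. A representation $T=\int S_t\,dt$ as in the statement would give $\mathbf 1_ET=\int\mathbf 1_ES_t\,dt=0$, which is false.

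**(II)** Given $\Delta$, let $W\subset\Lambda_*(\mathbb R^{d-1})$ be spanned by the monomials $e_I$ with $I\in\Delta$. It is admissible, and $W^\perp$ is generated by monomials. By Theorem 1.4(I) it can be prescribed in $\mathbb R^d$. The resulting measure is singular by Proposition 5.1(b).

Conversely, let $\mu$ be singular. By Proposition 5.1, for $\mu$-a.e. $x$ the space $V_*(\mu,x)$ is, in suitable coordinates, the annihilator of a proper graded ideal $\mathcal I\subset\Lambda^*(\mathbb R^{d-1})$. Order the monomials of each degree lexicographically. The leading monomials of the homogeneous elements of $\mathcal I$ span an ideal, which has the same dimension as $\mathcal I$ in each degree. The index sets of the other monomials form the required complex.

**(III)** Let $\mu$ prescribe $W:=\mathcal I^\perp$, as in Theorem 1.4(III). A homogeneous form on $\mathbb R^n$ is then $\mu$-null if and only if it belongs to $\mathcal I$. If $\alpha$ has the stated Lusin property, it satisfies condition (c) of Lemma 2.3, so $\alpha\in\mathcal I$.

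Conversely, let $\alpha\in\mathcal I$ and $0<\varepsilon<1$. For $\kappa>0$, Lemma 2.3(b) gives a form $\varphi_1$ with
$$\|\varphi_1\|_\infty\le\kappa^2,\qquad\|d\varphi_1\|_\infty\le|\alpha|,\qquad\mu(\{|d\varphi_1-\alpha|>\kappa\})<\kappa.$$
Let $r$ be equal to $\alpha-d\varphi_1$ where this form has norm at most $\kappa$, and to zero elsewhere. Write $r=\sum_Ir_I\,dx^{i}\wedge dx^{I'}$, where $i$ is the first index of $I$ and $I'$ is the rest.

We apply [MS, Theorem 2.1] to each vector field $r_Ie_i$, with respect to the sum of $\mu$ and a Gaussian measure. This sum has full support, so the essential supremum of a continuous function is its supremum. We obtain functions $u_I\in C^1_c(\mathbb R^d)$, arbitrarily small in the uniform norm, such that
$$\|\nabla u_I\|_\infty\le C(d)\,\kappa/\varepsilon$$
and $\nabla u_I=r_Ie_i$ for all $I$ outside a set of $\mu$-measure less than $\varepsilon/2$. For small $\kappa$, the form $\varphi:=\varphi_1+\sum_Iu_I\,dx^{I'}$ has the required properties, with any prescribed constant $C>|\alpha|$. ∎
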